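\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On negative loops and the spectral capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  A short proof is given of the theorem of Cant and Zhang that a compact
  nowhere coisotropic submanifold has zero spectral capacity. The proof runs
  many times around an explicit small Hamiltonian loop which is negative along
  the submanifold. Floer theory enters only through the normalization,
  continuity, and non-degenerate spectrality of spectral invariants. No
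  stabilization, product formula, or displacement theorem is used, and the
  hypothesis of strong semipositivity is weakened to semipositivity.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Throughout, $(M^{2n},\omega)$ is a symplectic manifold which is semiconvex and
semipositive, in the terminology of \cite{CZ24}. \emph{Semiconvex} means that
$M$ is closed, or agrees outside a compact set with $S_{+}Y\times T$, the
product of the positive half-symplectization of a closed contact manifold $Y$
and a closed symplectically aspherical manifold $T$. \emph{Semipositive} means
that no sphere of positive area has $3-n\le c_{1}<0$. If spheres of positive
area with $2-n\le c_{1}<0$ are excluded, $M$ is \emph{strongly semipositive}.

Floer theory assigns to each compactly supported Hamiltonian
$H:\R/\Z\times M\to\R$ the \emph{spectral invariant} $c(H)=c([M],H)$ of the
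unit. The \emph{spectral capacities} of an open set $U$ and of a compact set
$S$ are:
\begin{equation*}
  \begin{aligned}
    c(U)&:=\sup\set{c(H):H\text{ is compactly supported in }U},\\
    c(S)&:=\inf\set{c(U):U\text{ is open and }S\subset U}.
  \end{aligned}
\end{equation*}
A submanifold $S$ is \emph{nowhere coisotropic} if
$T_{p}S^{\perp\omega}\not\subset T_{p}S$ for every $p\in S$. Examples are the
symplectic submanifolds of positive codimension and all submanifolds of
dimension less than $n$. We give a new proof of:

\begin{theorem}\label{theorem:main}
  Every compact nowhere coisotropic submanifold $S$ of a semiconvex and
  semipositive symplectic manifold satisfies $c(S)=0$.
\end{theorem}

For strongly semipositive $M$, this is the main result of Cant and Zhang
\cite[Theorem 1]{CZ24}. Their proof, which seems to be the only one in the
literature, has two parts. They bound $c(U)$ by the stable displacement energy
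of $U$, working in $M\times T^{2}$ with the product formula of
\cite[Theorem 5.1]{EP09}, the triangle inequality, and the energy-capacity
inequality. They then apply G\"urel's displacement theorem \cite{Gur08} to
$S\times S^{1}$; that theorem builds on \cite{LS94} and on Sullivan's criterion
\cite{Sul76} for the existence of Lyapunov functions.

None of these results is used below. The argument stays inside $M$, which is
why semipositivity suffices. It rests on two lemmas, one proved by Sard's
theorem and the other by a Taylor expansion. We state them in this introduction
and combine them in \S\ref{sec:proof-theorem}. The general bound by the stable
displacement energy, and the other theorems of \cite{CZ24}, are not reproved.

\subsection{Note on spectral invariants}
\label{sec:conventions}

Our signs are $\dd H_{t}=\omega(-,X_{H_{t}})$ and
$\{g,f\}=\dd g(X_{f})=\omega(X_{f},X_{g})$. The flow of $H$ is
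$\varphi_{H}^{t}$, its time-1 map is $\varphi_{H}$, and \emph{orbit} always
means 1-periodic orbit. We call $H$ \emph{non-degenerate} if the graph of
$\varphi_{H}$ is transverse to the diagonal. The \emph{action} of an orbit $x$
capped by a disk $w$ is $\int_{0}^{1}H_{t}(x(t))\,dt-\int w^{*}\omega$, and we
write $\norm{H}=\int_{0}^{1}\max\abs{H_{t}}dt$.

If $M$ is open, fix a contact form on $Y$, a number $\eta_{0}>0$ below all of
its Reeb periods, and a smooth function $r:M\to[0,\infty)$ equal to the radial
coordinate of $S_{+}Y$ outside a compact set. If $M$ is closed, put $r=0$ and
$\eta_{0}=1$. For $0\le\eta<\eta_{0}$, say that $H$ has \emph{slope} $-\eta$ if
$H+\eta r$ is compactly supported. The invariant $c(H)$ is defined for all such
$H$, and we need only the following standard facts, whose sources are recalled
in Appendix \ref{sec:appendix}.
\begin{enumerate}[label=(S\arabic*)]
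\item\label{S1} $c(0)=0$, and $\abs{c(H)-c(K)}\le\norm{H-K}$ when $H,K$ have
  the same slope.
\item\label{S2} If $H$ is non-degenerate, then $c(H)$ is the action of a capped
  orbit.
\item\label{S3} If $H$ is compactly supported, then $c(H-\eta r)\to c(H)$ as
  $\eta\to0^{+}$.
\end{enumerate}
For closed $M$, the slopes and \ref{S3} can be ignored.

\subsection{Monotonicity along orbits}
\label{sec:monotonicity}

The first lemma says that, to make the spectral invariant decrease, it is
enough to decrease the Hamiltonian on average along its orbits.

\begin{lemma}\label{lemma:monotone}
  Let $G^{s}$, $s\in[0,1]$, be a smooth family of Hamiltonians supported in a
  common compact set. Suppose that:
  \begin{equation}\label{eq:variation}
    \int_{0}^{1}(\bd_{s}G^{s}_{t})(x(t))\,dt\le0
  \end{equation}
  for every $s$ and every orbit $x$ of $G^{s}$. Then $c(G^{1})\le c(G^{0})$.
\end{lemma}

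The principle that a spectral invariant follows the branches of a bifurcation
diagram is well known; see \cite{Oh09} and \cite[\S3.1]{HLS16}. Since $M$ may
be open and $\omega(\pi_{2}(M))$ may be dense in $\R$, we give a complete proof
in \S\ref{sec:proof-monotone}.

\subsection{Loops which are negative along a submanifold}
\label{sec:loops}

The second lemma contains the geometry of $S$.

\begin{lemma}\label{lemma:loop}
  Let $W$ be a compact neighbourhood of a compact nowhere coisotropic
  submanifold $S$. There are smooth families of functions
  $A_{\theta},B_{\theta}:M\to\R$, $\theta\in\R/2\pi\Z$, supported in $W$, with
  the following property. For all small $\delta>0$, the autonomous Hamiltonians
  $F_{\theta}=\delta A_{\theta}+\delta^{2}B_{\theta}$ satisfy:
  \begin{equation}\label{eq:V}
    V_{\theta}(y):=\int_{0}^{1}(\bd_{\theta}F_{\theta})
    (\varphi^{t}_{F_{\theta}}(y))\,dt<0
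  \end{equation}
  for all $\theta$ and all $y\in S$.
\end{lemma}

The formulas for $A_{\theta},B_{\theta}$ are in \S\ref{sec:proof-loop}. The
integral in \eqref{eq:V} defines $V_{\theta}$ on all of $M$, and
$V_{\theta}\circ\varphi_{F_{\theta}}^{-1}$ generates the loop
$\theta\mapsto\varphi_{F_{\theta}}$; this is the sense in which the loop is
negative along $S$. When $S$ is a point of $\R^{2}$, one should picture $S$
being translated around a circle of radius $\delta$.

The idea for Theorem \ref{theorem:main} is to switch on a Hamiltonian $H$,
supported near $S$, while running $k$ times around this loop. For large $k$ the
loop outweighs $H$ in \eqref{eq:variation}, and the size of $k$ costs nothing
because the loop ends where it began. Away from $S$ the loop may have the wrong
sign, so we compose with a small flow which leaves no orbits where that can
happen.

Several ingredients have precedents. Contractible loops whose Hamiltonian does
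not vanish on a set are used to stably displace that set in
\cite[Chapter 6]{Pol01} and \cite[Theorem 2.1]{EP09}, and their contact
analogues are iterated to estimate spectral invariants in \cite{Ulj26}.
Composing a $C^{0}$-small map with a small flow which has no fixed points on
its support is a device of \cite{Sey13}. Producing brackets from sinusoids of
distinct frequencies is standard in control theory; see \cite{MS93}. A related
flexibility of nowhere coisotropic submanifolds, in Hofer geometry, is proved
in \cite{Ush14}.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{theorem:main}}
\label{sec:proof-theorem}

Given $\epsilon>0$, we find a neighbourhood $U$ of $S$ with
$c(U)\le4\epsilon$. This suffices, since $c(U)\ge c(0)=0$ for every $U$.

\subsubsection{Choice of the neighbourhood}

As $S$ has positive codimension, it is nowhere dense. Take a Morse function on
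$M$. Finitely many of its critical points lie on $S$; move them off $S$ by a
diffeomorphism supported near them, and then cut the function off away from
$S$. The result is a compactly supported function $P$ with $\dd P\ne0$ on a
compact neighbourhood $W$ of $S$. After multiplying $P$ by a small positive
constant, $\norm{P}<\epsilon$ and $\varphi_{P}$ has no fixed point in $W$.

Apply Lemma \ref{lemma:loop} to $W$. As $\delta\to0$, the maps
$\varphi_{F_{\theta}}$ converge to the identity uniformly on $M$ and in
$\theta$. We can thus fix $\delta$ so that \eqref{eq:V} holds,
$\norm{F_{0}}<\epsilon$, and:
\begin{equation}\label{eq:no-fixed-points}
  \varphi_{P}\circ\varphi_{F_{\theta}}\text{ has no fixed point in $W$, for
    any $\theta$.}
\end{equation}
By compactness there are $\kappa>0$ and an open neighbourhood $U$ of $S$ with:
\begin{equation}\label{eq:negative}
  V_{\theta}\le-\kappa\text{ on $U$, for all $\theta$.}
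\end{equation}

\subsubsection{The deformation}

Let $H$ be compactly supported in $U$; we claim that $c(H)\le4\epsilon$.
Cutting $H_{t}$ off for $t$ near $0\in\R/\Z$ changes $c(H)$ as little as we
wish, by \ref{S1}. So we may assume $H_{t}=0$ for $t\notin[a,1-a]$, for some
small $a>0$. Choose bump functions $\alpha(t),\beta(t)\ge0$ of integral $1$,
supported in $(1-a,1-a/2)$ and $(1-a/2,1)$ respectively, and a positive integer
$k$ with $2\pi k\kappa\ge\norm{H}$. Set:
\begin{equation*}
  G^{s}_{t}:=sH_{t}+\alpha(t)F_{2\pi ks}+\beta(t)P,\qquad s\in[0,1].
\end{equation*}
Writing $\theta=2\pi ks$, this system runs the flows of $sH$, $F_{\theta}$, and
$P$ in succession.

We verify \eqref{eq:variation}. Let $x$ be an orbit of $G^{s}$ and put
$y=\varphi_{sH}(x(0))$, so that $x(0)=\varphi_{P}(\varphi_{F_{\theta}}(y))$.
Substituting $\tau=\int_{0}^{t}\alpha$ in the term containing $\alpha$ gives:
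\begin{equation}\label{eq:two-terms}
  \int_{0}^{1}(\bd_{s}G^{s}_{t})(x(t))\,dt
  =\int_{0}^{1}H_{t}(\varphi^{t}_{sH}(x(0)))\,dt+2\pi k\,V_{\theta}(y).
\end{equation}

Case 1: $x(0)\in U$. The flow of $sH$ preserves $U$, so $y\in U$. By
\eqref{eq:negative}, the right side of \eqref{eq:two-terms} is at most
$\norm{H}-2\pi k\kappa\le0$.

Case 2: $x(0)\notin U$. The flow of $sH$ fixes $x(0)$, so the first term
vanishes and $y=x(0)$. Thus $y$ is a fixed point of
$\varphi_{P}\circ\varphi_{F_{\theta}}$, and $y\notin W$ by
\eqref{eq:no-fixed-points}. The whole family $F_{\theta}$ is supported in $W$,
so $V_{\theta}(y)=0$ as well.

Lemma \ref{lemma:monotone} now gives $c(G^{1})\le c(G^{0})$. Since
$F_{2\pi k}=F_{0}$, we have $G^{1}=H+G^{0}$, and
$\norm{G^{0}}\le\norm{F_{0}}+\norm{P}<2\epsilon$. Using \ref{S1} twice:
\begin{equation*}
  c(H)\le c(G^{1})+2\epsilon\le c(G^{0})+2\epsilon\le4\epsilon,
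\end{equation*}
as claimed.\hfill$\square$

\subsection{Proof of Lemma \ref{lemma:monotone}}
\label{sec:proof-monotone}

We perturb the family so that almost all of its members are non-degenerate, and
then differentiate in $s$.

\subsubsection{The perturbation}

Fix $\epsilon>0$. We will choose $\eta\in(0,\eta_{0})$, compactly supported
Hamiltonians $h_{1},\dots,h_{m}$, and $v\in\R^{m}$, all independent of $s$, so
that the family:
\begin{equation*}
  K^{s}:=G^{s}-\eta r+v_{1}h_{1}+\dots+v_{m}h_{m}
\end{equation*}
satisfies:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\abs{c(K^{s})-c(G^{s})}<\epsilon$ for $s=0,1$,
\item\label{b} $\int_{0}^{1}(\bd_{s}K^{s}_{t})(x(t))\,dt<\epsilon$ for every
  $s$ and every orbit $x$ of $K^{s}$,
\item\label{c} $K^{s}$ is non-degenerate for almost every $s$.
\end{enumerate}

The flow of $-\eta r$ preserves $r$ and has no orbits where $r$ is large. So,
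for given $h_{i}$, all orbits lie in a compact set independent of $s,\eta,v$.
In particular, a sequence of orbits whose parameters converge has a subsequence
converging to an orbit of the limiting Hamiltonian. We refer to this as
\emph{compactness}.

Start with $v=0$. For small $\eta$, \ref{a} holds by \ref{S3}, and \ref{b}
holds by \eqref{eq:variation} and compactness, because
$\bd_{s}K^{s}=\bd_{s}G^{s}$. Fix such an $\eta$. Whichever $h_{i}$ we choose,
\ref{a} and \ref{b} persist for small $v$, by \ref{S1} and compactness.

To arrange \ref{c}, write $\Phi_{s,v}$ for the time-1 map of $K^{s}$, and let
$Z$ be the compact set of pairs $(s,p)$ with $\Phi_{s,0}(p)=p$. Fix
$(s,p)\in Z$ and let $\psi^{t}$ be the flow of $G^{s}-\eta r$. Take a compactly
supported function $f$ on $M$ and a bump function $\rho$ on $(0,1)$ of integral
$1$, and put $h_{t}=\rho(t)f\circ(\psi^{t})^{-1}$. The time-1 map of
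$G^{s}-\eta r+\lambda h$ is $\psi^{1}\circ\varphi_{f}^{\lambda}$. Its
$\lambda$-derivative at $\lambda=0$, evaluated at $p$, is
$\dd\psi^{1}(X_{f}(p))$, which can be any vector in $T_{p}M$. Surjectivity is
an open condition and $Z$ is compact, so finitely many such $h_{i}$ make:
\begin{equation*}
  \bd_{v}\Phi_{s,v}(p):\R^{m}\to T_{p}M
\end{equation*}
surjective at $v=0$ for all $(s,p)\in Z$. By compactness, it remains surjective
at every fixed point $p$ of $\Phi_{s,v}$, for all $s$ and all $v$ in a small
open ball $D$ about $0$.

For each $s$, the map $(v,p)\mapsto(p,\Phi_{s,v}(p))$ on $D\times M$ is
therefore transverse to the diagonal. By Sard's theorem, $K^{s}$ is
non-degenerate for almost every $v\in D$. The degenerate pairs $(s,v)$ form a
closed subset of $[0,1]\times D$, by compactness, so Fubini's theorem applies
and gives \ref{c} for almost every $v\in D$. Fix such a $v$, small enough for
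\ref{a} and \ref{b}.

\subsubsection{The derivative of the spectral invariant}

By \ref{S1}, the function $u(s)=c(K^{s})$ is Lipschitz. Suppose $K^{s_{0}}$ is
non-degenerate. By compactness and the implicit function theorem, for $s$ in an
interval $I$ around $s_{0}$ the orbits of $K^{s}$ are non-degenerate and form
finitely many smooth families $x_{s}$. Each family has countably many cappings
up to homotopy, so the actions form countably many smooth functions
$a_{j}:I\to\R$. Since orbits are critical points of the action, \ref{b} gives:
\begin{equation*}
  a_{j}'(s)=\int_{0}^{1}(\bd_{s}K^{s}_{t})(x_{s}(t))\,dt<\epsilon,
\end{equation*}
where $x_{s}$ is the family underlying $a_{j}$.

By \ref{S2}, the sets $E_{j}=\set{s\in I:u(s)=a_{j}(s)}$ cover $I$. Each
$E_{j}$ has at most countably many isolated points. At any other point of
$E_{j}$ where $u$ is differentiable, taking difference quotients within $E_{j}$
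shows $u'=a_{j}'$. Hence $u'<\epsilon$ almost everywhere on $I$. By \ref{c},
countably many such intervals cover almost all of $[0,1]$. Integrating gives
$u(1)\le u(0)+\epsilon$, and then \ref{a} gives
$c(G^{1})\le c(G^{0})+3\epsilon$. Let $\epsilon\to0$.\hfill$\square$

\subsection{Proof of Lemma \ref{lemma:loop}}
\label{sec:proof-loop}

We express the hypothesis on $S$ by Poisson brackets, and then write down the
loop.

\subsubsection{Functions vanishing on $S$}

Let $p\in S$. As $f$ ranges over the functions which vanish on $S$ and are
supported in $W$, the covector $\dd f(p)$ ranges over the annihilator of
$T_{p}S$, so $X_{f}(p)$ ranges over $T_{p}S^{\perp\omega}$. This space is not
isotropic, because $T_{p}S$ is not coisotropic. Hence two such functions
satisfy $\{g,f\}(p)\ne0$. Put $\tilde g=-\{g,f\}\,g$. Since $g|_{S}=0$, the
Leibniz rule gives:
\begin{equation*}
  \{\tilde g,f\}=-\{g,f\}^{2}\quad\text{on }S,
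\end{equation*}
which is non-positive on $S$ and negative near $p$. As $S$ is compact, finitely
many of the pairs $(f,\tilde g)$, say $(f_{1},g_{1}),\dots,(f_{N},g_{N})$,
satisfy:
\begin{equation*}
  Q:=\frac12\sum_{j=1}^{N}j\,\{g_{j},f_{j}\}<0\quad\text{on }S.
\end{equation*}

\subsubsection{The loop}

Define:
\begin{equation*}
  \begin{gathered}
    A_{\theta}:=\sum_{j=1}^{N}\big(f_{j}\cos j\theta+g_{j}\sin j\theta\big),\\
    q_{\theta}:=\tfrac12\{\bd_{\theta}A_{\theta},A_{\theta}\},\qquad
    B_{\theta}:=\int_{0}^{\theta}(Q-q_{\sigma})\,d\sigma.
  \end{gathered}
\end{equation*}
By the orthogonality of the trigonometric functions, the average of
$q_{\theta}$ over $\theta$ is
$\frac14\sum_{j}j(\{g_{j},f_{j}\}-\{f_{j},g_{j}\})=Q$. Thus $B_{\theta}$ is
$2\pi$-periodic. Both $A_{\theta}$ and $B_{\theta}$ are supported in $W$.

Let $y\in S$ and $y(t)=\varphi^{t}_{F_{\theta}}(y)$. For $t\in[0,1]$ the point
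$y(t)$ is at distance $O(\delta)$ from $y$; here and below the errors are
uniform in $y,\theta,t$. Therefore:
\begin{equation*}
  \frac{d}{dt}(\bd_{\theta}A_{\theta})(y(t))
  =\{\bd_{\theta}A_{\theta},F_{\theta}\}(y(t))
  =2\delta q_{\theta}(y)+O(\delta^{2}).
\end{equation*}
Since $\bd_{\theta}A_{\theta}$ vanishes on $S$ and
$\bd_{\theta}B_{\theta}=Q-q_{\theta}$, it follows that:
\begin{equation*}
  (\bd_{\theta}F_{\theta})(y(t))
  =\delta^{2}\big(2t\,q_{\theta}(y)+Q(y)-q_{\theta}(y)\big)+O(\delta^{3}).
\end{equation*}
On integrating over $t\in[0,1]$, the terms containing $q_{\theta}$ cancel:
\begin{equation*}
  V_{\theta}(y)=\delta^{2}Q(y)+O(\delta^{3}).
\end{equation*}
As $\max_{S}Q<0$, this is negative for all small $\delta>0$.\hfill$\square$

\medskip

\emph{Remark.} The smoothness of $S$ plays no real role. The same proof gives
$c(S)=0$ for any compact set $S$ such that, for each $p\in S$, there are smooth
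functions $f,g$ vanishing on $S$ with $\{g,f\}(p)\ne0$. Such a set has empty
interior, which is all that the choice of $P$ requires.

\appendix

\section{Sources for the properties of spectral invariants}
\label{sec:appendix}

The invariant $c$ is that of \cite{Sch00,Oh05} for closed $M$. For open $M$ it
goes back to \cite{FS07}, and we use the definition in \cite[\S A.5]{CZ24}; a
Hamiltonian of slope $-\eta<0$ is split, equivariant, and negative in the sense
used there.

If $H$ is non-degenerate, $c(H)$ is the infimum, over the Floer cycles
representing the unit, of the largest action appearing in the cycle. A
continuation map between Hamiltonians $H,K$ of the same slope preserves the
unit and raises actions by at most $\norm{H-K}$. This gives the estimate in
\ref{S1}, and extends $c$ to degenerate Hamiltonians (of negative slope, when
$M$ is open). For compactly supported Hamiltonians on an open manifold, $c$ is
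defined by the limit in \ref{S3}, and the estimate passes to the limit. The
equality $c(0)=0$ is the usual normalization property of the unit.

Property \ref{S2} is \cite[Theorem 1.4]{Ush08}, which states that in a filtered
Floer--Novikov complex over a Noetherian ring, the infimum defining the
spectral number of a class is attained by a cycle. That theorem is algebraic.
It applies whether $M$ is closed or open, since in both cases the complex is
generated over the Novikov ring by finitely many orbits. The original proof of
Theorem \ref{theorem:main} also relies on it; see \cite[\S A.7]{CZ24}.

\end{document}
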